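\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{goal}[theorem]{Goal}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Global Convergence of Overparametrised K-SVD\\ from a Random Initialisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that K-SVD can recover an overcomplete dictionary from a starting point that contains no information about it. The generating dictionary $\Phi\in\R^{d\times K}$ is incoherent but need not be tight or random, and the $S$-sparse coefficients follow a symmetric distribution. K-SVD, with Orthogonal Matching Pursuit and its usual sequential atom updates, is started from $L>K$ uniformly random atoms. First, we show that with high probability one iteration produces a close approximation of every atom of $\Phi$. Second, after a single pruning to $K$ atoms, further iterations on the same $N\geq KL^2$ signals converge geometrically to $\Phi$, up to an error proportional to the noise level. For coefficients of comparable size and a polylogarithmic upper frame bound, $L=K^{1+o(1)}$ suffices when $1\ll S\ll(\log K/\log\log K)^2$. For coefficients with power law decay, $S$ and $K/d$ may be small powers of $K$, with $L$ polynomial in $K$.
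\end{abstract}

\noindent{\bf Keywords:} dictionary learning, sparse coding, K-SVD, global convergence, random initialisation, overparametrisation, finite sample size

\section{Introduction}\label{sec:intro}

Many classes of high-dimensional signals are well described by a few elements of a suitable dictionary. Dictionary learning looks for this dictionary in the data. Given signals $y_1,\ldots,y_N\in\R^d$, collected in a matrix $Y$, the most common formulation is
\begin{align}\label{criterion}
\min_{\Psi,X}\|Y-\Psi X\|_F^2,
\end{align}
where the columns of $\Psi$, called atoms, have unit norm and each column of $X$ has at most $S$ non-zero entries. If the learned atoms are to be interpreted as components of the data, we need to know that signals generated by a dictionary $\Phi$ lead back to $\Phi$.

Schnass \cite{sc14} gave conditions under which a tight frame is a local minimiser of \eqref{criterion} in expectation, and is close to one for finite samples. She pointed out two limitations. The result is local, and for $S>1$ it concerns the criterion rather than K-SVD \cite{aeb06}, the algorithm that is used to minimise it. Her experiments suggested that much more is true, since K-SVD did as well from a random initialisation as from $\Phi$ itself.

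Since then the theory has grown in two directions. Global recovery has been proved for specially designed methods, both for bases \cite{sww12,sqw17} and for overcomplete dictionaries. The latter use graph clustering \cite{agm14}, reweighted covariance matrices \cite{agmm15,nw23} or sums of squares \cite{bks15,mss16}. For the alternating algorithms used in practice there are local convergence theorems \cite{aajn16,agmm15,sc18,rs23}, which require an initialisation whose atoms are already matched to those of $\Phi$. Ruetz and Schnass \cite{rs23} note that in the overcomplete case no global guarantee is known for K-SVD, the Method of Optimal Directions, Online Dictionary Learning or a variant of them. Indeed, alternating algorithms appear to have stable spurious fixed points \cite{ps23}, so some addition to the basic iteration should be expected. One addition that works well in experiments is to learn too many atoms and then prune \cite{syz22}. Recently Christie et al.\ \cite{iar26} proved convergence from a random start for a new single-atom iteration. They assume orthonormal atoms, binary coefficients, fixed $S$ and a training set consisting of all $\binom KS$ supports.

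Here we analyse K-SVD itself. One iteration, applied to $\Psi=(\psi_1,\ldots,\psi_L)$, has two stages.
\begin{enumerate}
\item[a)] For each $n$, run $S$ steps of Orthogonal Matching Pursuit (OMP) on $y_n$. Each step adds the unselected atom with the largest absolute inner product with the residual, and then projects $y_n$ onto the selected atoms. This gives a set $J_n$ of $S$ indices and least squares coefficients $\tilde x_n$.
\item[b)] For $k=1,\ldots,L$ in turn, let $T_k=\{n:k\in J_n\}$. Using the most recent atoms and coefficients, form the matrix $E_k$ with columns
$$e_n=y_n-\sum_{l\in J_n\setminus\{k\}}\tilde x_n(l)\psi_l,\qquad n\in T_k.$$
Replace $\psi_k$ by a leading left singular vector $v_k$ of $E_k$, and $\tilde x_n(k)$ by $\ip{v_k}{e_n}$.
\end{enumerate}
Ties are broken arbitrarily and unused atoms are left unchanged. Our only addition is the following step, which is carried out once and does not alter any atom.

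\medskip\noindent{\bf Pruning.} Go through the atoms $\psi$ in decreasing order of $\sum_n\ip{\psi}{y_n}^4$. Keep an atom if its absolute inner product with every atom kept so far is at most $1/2$. Stop when $K$ atoms have been kept.

\begin{goal}\label{goal}
Let the training signals be sparse in an incoherent dictionary $\Phi$ with $K$ atoms. Start K-SVD from $L$ independent atoms that are uniformly distributed on the unit sphere, and prune after the first iteration. Then, for suitable $L$ and $N$, the iterates converge to $\Phi$ with high probability.
\end{goal}

We reach this goal in Theorem~\ref{th:main}. The paper is organised as follows. Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:asymptotic} describes, at the level of the signal distribution, which signals a random atom attracts. Section~\ref{sec:finite} follows the algorithm on a finite training set, through the first iteration, the pruning and the remaining iterations. Section~\ref{sec:discussion} compares the result with earlier work and lists what remains open.

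\section{Notations and Conventions}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $M^\star$ for the transpose of $M$. The generating {\bf dictionary} $\Phi=(\phi_1,\ldots,\phi_K)$ has unit norm atoms, {\bf coherence} $\mu=\max_{i\neq j}|\ip{\phi_i}{\phi_j}|$ and {\bf upper frame bound} $B=\|\Phi\|^2\geq K/d$. For a dictionary $\Psi$ with $K$ atoms, the {\bf distance} $d(\Psi,\Phi)$ is the minimum of $\max_i\|\psi_i-\phi_i\|$ over all reorderings and sign changes of the $\psi_i$.

If $x,x'$ are $S$-sparse and have norm at most one, then
\begin{align}\label{nearorth}
|\ip{\Phi x}{\Phi x'}-\ip{x}{x'}|\leq\mu S.
\end{align}
If $I$ is the support of such an $x$, Cauchy--Schwarz gives $\ip{u}{\Phi x}^2\leq\sum_{j\in I}\ip{u}{\phi_j}^2$. So for any finite measure $\pi$ on such vectors, for instance a counting measure,
\begin{align}\label{counting}
\int\ip{u}{\Phi x}^2\,d\pi\leq B\|u\|^2\max_j\pi(j\in I).
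\end{align}

We use two standard concentration inequalities, see \cite{blm13}. The first is the {\bf Chernoff bound}. For independent $X_l\in[0,M]$, each of the inequalities
\begin{align}\label{chernoff}
\tfrac12\sum_l\E X_l-Mu\leq\sum_lX_l\leq2\sum_l\E X_l+Mu
\end{align}
fails with probability at most $e^{-u}$. The second is {\bf Gaussian concentration}. If $g$ is a standard Gaussian vector and $f$ is $\Lambda$-Lipschitz, then $\P(f(g)>\E f(g)+u\Lambda)\leq e^{-u^2/2}$.

\section{Asymptotic results}\label{sec:asymptotic}

\subsection{The signal model}

A clean signal is
$$z=\Phi x=\sum_{s=1}^S\sigma_sc_s\phi_{i_s},\qquad I=\{i_1,\ldots,i_S\}.$$
Here $(i_1,\ldots,i_S)$ is a uniformly random tuple of distinct indices, $\sigma$ is a uniformly random sign sequence, and $c_1\geq\ldots\geq c_S>0$ is a random sequence with $\|c\|=1$. The three are independent, and we denote their joint law by $\nu$. This is the symmetric coefficient model of \cite{sc14} for $S$-sparse vectors. The training signals are
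$$y_n=z_n+r_n,\qquad\|r_n\|\leq\rho,$$
where the $z_n=\Phi x_n$ are independent clean signals with supports $I_n$. The perturbations $r_n$ are arbitrary and may even depend on the initialisation. The initial atoms are $\psi_l=g_l/\|g_l\|$, where $g_1,\ldots,g_L$ are independent standard Gaussian vectors, independent of the $z_n$.

\begin{assumption}\label{ass}
There are $\alpha,\beta,\gamma,p>0$ such that $c_1\leq\beta\leq1/2$ and $c_S\geq\gamma$ almost surely, and $\nu(c_1\geq\alpha)\geq p$. With
$$W=\frac{BS\log K}{\gamma p},\qquad\kappa=\max\Big\{\frac94,\frac9{20\beta}\Big\}$$
and a sufficiently large absolute constant $C$, we have
\begin{align}\label{conditions}
K\geq W^C,\qquad\mu\leq W^{-C},\qquad K^{1+2\beta}\,W^{C/\alpha}\leq L\leq K^\kappa.
\end{align}
\end{assumption}

The assumption is in force for the rest of the paper. The choice $\alpha=S^{-1/2}$, $p=1$ is always possible. Since $\kappa-1-2\beta\geq1/(20\beta)$, an admissible $L$ exists as soon as $K\geq W^{21C\beta/\alpha}$.

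We use three absolute constants $C_1,C_2,C$. They are chosen in this order, each sufficiently large in terms of the previous ones. {\bf We write $X\lesssim X'$ if $X\leq W^mX'$ for an absolute constant $m$ that does not depend on $C_1$, $C_2$ or $C$.} Set
$$D=W^{C_2},\quad t=\sqrt{2\log L},\quad\Delta=\frac{10\log W}{t},\quad a=\frac t{\sqrt{1+2\beta}},\quad\delta=\frac{2\log D}{\alpha t},\quad a_0=a-\delta.$$
We have $\alpha\leq\beta$ and $\gamma\leq S^{-1/2}\leq\beta$, so $S\geq4$ and all of $S,B,1/\gamma,1/p,t^2$ are at most $W$. In particular $1/d\lesssim1/K$. From \eqref{conditions} we get $\log W\leq\alpha t^2/(2C)$ and
\begin{align}\label{params}
\Delta,\delta\leq\frac t{100},\qquad0.7t\leq a\leq t,\qquad e^{a^2/2}\geq KW^{C/(2\alpha)},\qquad L^{\min\{2/5,\,2\beta\}}\leq K^{9/10}.
\end{align}
Finally let
$$\Omega(c,b)=\exp\Big(-\frac{(t-cb)^2}{2(1-c^2)}\Big),\qquad q=\frac1K\,\E_c\,\Omega(c_1,a).$$

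These quantities have the following meaning. In the first iteration a signal $z$ selects $\psi_l$ roughly when $|\ip{g_l}{z}|\geq t$. If $\ip{g_l}{\phi_i}=b$ and $z$ contains $\phi_i$ with a coefficient of size $c$, this has probability about $\Omega(c,b)$. Because $t$ is large, $\Omega$ is very sensitive to $b$. If $\phi_i$ leads all other generating atoms by the small margin $\delta$, it should therefore be about $D$ times more frequent than any of them among the signals selecting $\psi_l$. These signals may still contain $\phi_i$ only rarely, but by \eqref{counting} the imbalance is enough for an SVD to find it.

\subsection{A single random atom}

Fix an index $i$. For $g\in\R^d$ define the following two events for the signal,
$$A(g)=\{|\ip gz|\geq t-2\Delta\},\qquad A_i^+(g)=\{i_1=i,\ \sigma_1\ip gz\geq t+2\Delta\}.$$
Let $z^s$ be the signal without its $s$-th term and $z^{rs}$ the signal without its $r$-th and $s$-th terms. Denote their supports by $I^s$ and $I^{rs}$, and put
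\begin{align*}
F(g)&=\nu\big(A_i^+(g)\big),\qquad\qquad H(g)=\nu\big(A(g),\ i\in I\big),\\
U(g)&=\frac1K\sum_s\nu\big(i\notin I^s,\ |\ip g{z^s}|\geq t-2\Delta-c_sa_0\big),\\
V(g)&=\frac1{K^2}\sum_{r\neq s}\nu\big(i\notin I^{rs},\ |\ip g{z^{rs}}|\geq t-3\Delta-(c_r+c_s)a\big).
\end{align*}

\begin{theorem}\label{th:single}
There is an absolute constant $m$ such that, with probability at least $W^{-m}e^{-a^2/2}$, a standard Gaussian vector $g$ satisfies
\begin{gather*}
a\leq\ip g{\phi_i}\leq a+1/t,\qquad\max_{j\neq i}|\ip g{\phi_j}|\leq a_0,\\
F(g)\geq W^{-m}q,\qquad H(g)\leq W^mq,\qquad U(g)\leq W^mq/D,\qquad V(g)\leq W^mqK^{-1/10}.
\end{gather*}
We call such a vector \emph{$i$-promising}. For every $i$-promising $g$ and every $j\neq i$,
\begin{align}\label{UV}
\nu\big(A(g),\ j\in I,\ i\notin I\big)\leq2U(g),\qquad\nu\big(A(g),\ i,j\in I\big)\leq4V(g).
\end{align}
\end{theorem}

\begin{proof}
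The idea is that $U$ and $V$ control all indices $j\neq i$ at once, so first moments suffice for the upper bounds. The lower bound on $F$ needs a second moment.

We begin with \eqref{UV}. If $i_s=j$, the event $A(g)$ forces $|\ip g{z^s}|\geq t-2\Delta-c_sa_0$. The law of $(c,z^s,I^s)$ given $i_s=j$ is its law given $j\notin I^s$, and the latter event has probability at least $1/2$. Summing over $s$ and using $\nu(i_s=j)=1/K$ gives the first inequality. The second follows in the same way from $\nu(i_r=i,i_s=j)\leq2/K^2$.

The event $\xi:=\ip g{\phi_i}\in[a,a+1/t]$ has probability $\gtrsim e^{-a^2/2}$. For the rest of the proof we condition on such a value of $\xi$. If $i\notin I^s$, then $\ip g{z^s}$ is Gaussian. By \eqref{nearorth} its mean is at most $1/t$ in absolute value and its variance is within $t^{-2}$ of $1-c_s^2$. The same holds for $z^{rs}$ with $1-c_r^2-c_s^2$. Fubini's theorem, Lemma~\ref{lem:tail}(i) and Lemma~\ref{lem:omega}(i), (ii), (iv) from the appendix therefore give
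\begin{align}\label{firstmoments}
\E F\gtrsim q,\qquad\E H\lesssim q,\qquad\E U\lesssim q/D,\qquad\E V\lesssim qK^{-1/10}.
\end{align}

For the second moment take two independent signals $z,z'$ conditioned on $i_1=i_1'=i$. Let $\omega$ be the number of other indices they share, and set
$$\theta=\frac{t-c_1a}{1-c_1^2},\qquad\theta'=\frac{t-c_1'a}{1-c_1'^2},\qquad w=\theta\sigma_1z^1+\theta'\sigma_1'z'^1.$$
If both signals lie in $A_i^+(g)$, then $\ip gw\geq\theta(t-c_1a)+\theta'(t-c_1'a)$. Since $0\leq\theta,\theta'\leq t$, inequality \eqref{nearorth} gives
$$\E e^{\ip gw}\lesssim\exp\Big(\tfrac12\theta^2(1-c_1^2)+\tfrac12\theta'^2(1-c_1'^2)+\omega\,c_1\theta\,c_1'\theta'\Big).$$
By Markov's inequality and Lemma~\ref{lem:omega}(v), the probability over $g$ that both signals lie in $A_i^+(g)$ is
$$\lesssim\Omega(c_1,a)\,\Omega(c_1',a)\,K^{9\omega/10}.$$
The overlap $\omega$ is independent of $c,c'$, and it is at least $n$ with probability at most $(S^2/K)^n$. Hence $K^{9\omega/10}$ has mean at most $2$, and $\E F^2\lesssim q^2$. The Paley--Zygmund inequality now gives
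$$\P\big(F\geq\tfrac12\E F\big)\geq\frac{(\E F)^2}{4\,\E F^2}\geq p_0$$
for some $p_0\gtrsim1$.

Each of $H,U,V$ exceeds $8/p_0$ times its mean with probability at most $p_0/8$. By Lemma~\ref{lem:tail}(i) and \eqref{params},
$$\P\Big(\max_{j\neq i}|\ip g{\phi_j}|>a_0\Big)\lesssim Ke^{-a_0^2/2}\leq Ke^{-a^2/2}e^{t\delta}\leq W^{-C/(2\alpha)}D^{2/\alpha},$$
so this probability is also at most $p_0/8$. All required properties thus hold with conditional probability at least $p_0/2$.
\end{proof}

\subsection{The whole random dictionary}

In K-SVD a promising atom faces two dangers. The other atoms compete with it for signals. Moreover, the atoms updated before it modify its error matrix, and we have no control over what these atoms have become. We deal with the second danger by using only atoms that come early in the sweep. Let
$$L_0=\lceil W^{m+2}e^{a^2/2}\rceil.$$
Since $L_0/L\lesssim L^{-2\beta/(1+2\beta)}\leq L^{-\alpha}\leq W^{-C}$, we have
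\begin{align}\label{early}
L_0\leq L/D.
\end{align}

\begin{theorem}\label{th:whole}
Except with probability $O(1/K)$, for every $i$ there is an index $k\leq L_0$ such that
\begin{enumerate}
\item[(a)] $\nu\big(A_i^+(g_k),\ \max_{l\neq k}|\ip{g_l}z|<t+\Delta\big)\gtrsim q$,
\item[(b)] $\max_{j\neq i}\nu\big(A(g_k),\ j\in I\big)\lesssim q/D$,
\item[(c)] $\sum_{l<k}\max_j\nu\big(A(g_k)\cap A(g_l),\ j\in I\big)\lesssim q/D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that the influence of any one atom on a promising atom is bounded and has a small mean. The Chernoff bound then controls the total influence.

By Theorem~\ref{th:single}, except with probability $Ke^{-W^2}$ every $i$ has an $i$-promising vector among $g_1,\ldots,g_{L_0}$. Except with probability $2KL\cdot L^{-49/16}\leq2/K$ we also have
\begin{align}\label{nogiant}
|\ip{g_l}{\phi_j}|\leq7t/4\qquad\text{for all }l,j.
\end{align}
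Fix $i$ and $k\leq L_0$, and condition on an $i$-promising value $g_k=g$. Statement (b) follows from \eqref{UV}. We will show that the event that \eqref{nogiant} holds while (a) or (c) fails has conditional probability $O(L^{-8})$. A union bound over $i$ and $k$ then finishes the proof. Below $h$ is a standard Gaussian vector, and $F,H,U,V$ are evaluated at $g$.

\emph{Signals containing $\phi_i$.} Let $X(h)=\nu(A(g)\cap A(h),\ i\in I)$. Let $\pi$ be the restriction of $\nu$ to $A(g)\cap\{i\in I\}$, put $\bar z=z-x(i)\phi_i$, and define
$$f(h)=\Big(\int\big(|\ip h{\bar z}|-t/20\big)_+^2\,d\pi\Big)^{1/2}.$$
By \eqref{counting} and \eqref{UV}, $f$ is Lipschitz with constant $\sqrt{4BV}$. As $\|\bar z\|^2\leq2$, we have $\E f^2\leq8He^{-t^2/1600}=8HL^{-1/800}$. Gaussian concentration with $u=3t$ shows that $f(h)^2\lesssim qK^{-1/800}$ except with probability $L^{-9}$.

If $|\ip h{\phi_i}|\leq7t/4$, the event $A(h)$ forces $|\ip h{\bar z}|\geq t-2\Delta-7t/8\geq t/10$, and so $X(h)\leq400f(h)^2/t^2$. Thus, outside an event of probability $L^{-8}$, condition \eqref{nogiant} implies
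\begin{align}\label{bounded}
X(g_l)\leq q/D\qquad\text{for all }l\neq k.
\end{align}
Lemma~\ref{lem:tail}(i) gives $\E X(h)\lesssim H/L\lesssim q/L$. We apply \eqref{chernoff} to the variables $\min\{X(g_l),q/D\}$ with $u=9\log L$. Together with \eqref{early} and \eqref{bounded} this yields
\begin{align}\label{sumX}
\sum_{l<k}X(g_l)\lesssim q/D.
\end{align}

Next let $X^+(h)=\nu(A_i^+(g),\ |\ip hz|\geq t+\Delta)$, so that $X^+(h)\leq X(h)$. For fixed $z$ we have $\P(|\ip hz|\geq t+\Delta)=O(W^{-10}/L)$, and hence $\E X^+(h)\leq F/(8L)$. The same truncation and \eqref{chernoff} give
$$\sum_{l\neq k}X^+(g_l)\leq\frac F4+9\log L\cdot\frac qD\leq\frac F2$$
if $C_2$ is large enough. This proves (a).

\emph{Signals not containing $\phi_i$.} Let $Z(h)=\max_{j\neq i}\nu(A(g)\cap A(h),\ j\in I,\ i\notin I)$. By \eqref{UV} we have $Z(h)\leq2U$. For the indices $j$ with $|\ip h{\phi_j}|\leq a$ we repeat the proof of \eqref{UV}, and over the remaining indices we sum. This gives
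\begin{align*}
Z(h)\leq{}&\frac2K\sum_s\nu\big(i\notin I^s,\ |\ip g{z^s}|\geq t-2\Delta-c_sa_0,\ |\ip h{z^s}|\geq t-2\Delta-c_sa\big)\\
&+\sum_{j\neq i}\mathbf 1\{|\ip h{\phi_j}|>a\}\;\nu\big(A(g)\cap A(h),\ j\in I,\ i\notin I\big).
\end{align*}
By Lemmas~\ref{lem:tail}(i) and \ref{lem:omega}(i) the first line has mean $\lesssim U\Omega(\beta,a)$. By Lemma~\ref{lem:tail}(ii) and \eqref{params} the second has mean $\lesssim KUe^{-a^2/2}\Omega(\beta,a)\leq U\Omega(\beta,a)$. Lemma~\ref{lem:omega}(iii) shows that $\Omega(\beta,a)\lesssim1/L_0$. So \eqref{chernoff} with $u=9\log L$ gives $\sum_{l<k}Z(g_l)\lesssim U\lesssim q/D$. Each summand in (c) is at most $X(g_l)+Z(g_l)$, so (c) follows from this and \eqref{sumX}.
\end{proof}

\section{Finite sample size results}\label{sec:finite}

We now run the algorithm. Throughout this section we assume that
\begin{align}\label{sample}
N\geq KL^2\qquad\text{and}\qquad\rho\leq(d\log L)^{-1/2}.
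\end{align}
In particular $N\geq K^3$ and $\rho\lesssim K^{-1/2}$.

\subsection{The first iteration}

\begin{theorem}\label{th:first}
Except with probability $O(1/K)$, the atoms $v_1,\ldots,v_L$ produced by one iteration of K-SVD from the random initialisation satisfy
$$\max_i\ \min_{k,\pm}\|v_k\pm\phi_i\|\lesssim D^{-1/2}.$$
\end{theorem}

\begin{proof}
We first show that OMP on the random dictionary behaves like thresholding at level $t$. We then turn Theorem~\ref{th:whole} into bounds on numbers of signals, and bound the effect of the earlier updates in a way that is valid whatever these updates are.

\emph{Step 1: the selected atoms.} Except with probability $O(L^{-7})$ we have, for all $l\neq l'$,
$$\big|\|g_l\|-\sqrt d\big|\leq4t,\qquad|\ip{\psi_l}{\psi_{l'}}|\leq3t/\sqrt d.$$
Then the inverse Gram matrix of any $S$ or fewer initial atoms has norm at most $2$ as an operator on $\ell_\infty$.

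Call a clean signal $z$ \emph{regular} if $\max_l|\ip{g_l}z|\leq4t$ and at least $S$ of the numbers $|\ip{g_l}z|$ are at least $t-\Delta$. For fixed $z$ these numbers are independent. Each of them reaches $t-\Delta$ with probability at least a constant multiple of $t^{-1}e^{-(t-\Delta)^2/2}\geq t^{-1}W^9/L$. By \eqref{chernoff} and the Gaussian tail bound, $z$ is regular except with probability $2L^{-12}$. By Markov's inequality we may therefore assume that $\nu(z\text{ is irregular})\leq L^{-8}$.

Let $z_n$ be regular. Then $|\ip{\psi_l}{y_n}|\leq5t/\sqrt d$ for all $l$, so at every step of OMP the least squares coefficients satisfy
\begin{align}\label{smallcoef}
\|\tilde x_n\|_1\leq10St/\sqrt d\lesssim K^{-1/2}.
\end{align}
For the current residual $\bar y_n$ and any unselected atom it follows that
$$\big|\sqrt d\,\ip{\psi_l}{\bar y_n}-\ip{g_l}{z_n}\big|\leq\sqrt d\,\rho+O(St^2/\sqrt d)\leq\Delta/3.$$
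At every step there is an unselected atom with $|\ip{g_l}{z_n}|\geq t-\Delta$. Consequently
\begin{align}\label{selected}
z_n\text{ regular and }l\in J_n\quad\Longrightarrow\quad z_n\in A(g_l).
\end{align}
Moreover, if a regular $z_n$ lies in the event of Theorem~\ref{th:whole}(a), then OMP selects $k$ in its first step. For irregular signals we only use that $\|\tilde x_n\|_1\leq2S\|y_n\|\lesssim1$.

\emph{Step 2: counting.} Fix an initialisation for which Step 1 and Theorem~\ref{th:whole} hold, and for each $i$ fix the corresponding $k$. The theorem involves $O(K^2L)$ events. We apply \eqref{chernoff} with $u=9\log L$ to the number of training signals in each of them, and to the number $N'$ of irregular signals. By Lemma~\ref{lem:omega}(i) we have $q\geq1/(KL)$, so \eqref{sample} and \eqref{early} give $Nq\geq L\geq DL_0$. The additive terms in \eqref{chernoff} are therefore negligible, even after summing over $l<k$. Using \eqref{selected}, we find that except with probability $O(1/K)$, for all $i$,
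\begin{align}
\sum_{n\in T_k}x_n(i)^2&\gtrsim Nq,\label{count1}\\
N'+\max_{j\neq i}\#\{n\in T_k:j\in I_n\}&\lesssim Nq/D,\label{count2}\\
\sum_{l<k}\max_j\#\{n\in T_k\cap T_l:z_n\text{ regular},\ j\in I_n\}&\lesssim Nq/D.\label{count3}
\end{align}
In \eqref{count1} we also used $c_1^2\geq1/S$. Every signal contains an index $j\neq i$, so \eqref{count2} implies $|T_k|/K\lesssim Nq/D$.

\emph{Step 3: the earlier updates.} Fix $n\in T_k$ and follow this signal through the sweep. Let $u$ be $y_n$ minus those terms $\tilde x_n(l)\psi_l$ that have already been updated, so that initially $\|z_n-u\|\leq\rho$. When an index $l\in J_n$ is reached, the corresponding column of $E_l$ is $u-w$, where $w$ is the sum of the original terms with indices larger than $l$. The update replaces $u$ by $u'=u-\ip{v_l}{u-w}v_l$, so
$$z_n-u'=\big(z_n-u-\ip{v_l}{z_n-u}v_l\big)+\ip{v_l}{z_n-w}v_l.$$
The two summands are orthogonal, and hence
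$$\|z_n-u'\|^2\leq\|z_n-u\|^2+2\ip{v_l}{z_n}^2+2\|w\|^2.$$
Iterating and using \eqref{smallcoef}, we see that for regular $z_n$ the column $e_n$ of $E_k$ satisfies
$$\|e_n-z_n\|^2\lesssim\frac1K+\sum_{l\in J_n,\ l<k}\ip{v_l}{z_n}^2.$$
For irregular $z_n$ the same recursion gives $\|e_n-z_n\|\lesssim1$. We sum over $n\in T_k$ and apply \eqref{counting} for each $l$. This is allowed although $v_l$ depends on the data, because \eqref{counting} holds for every vector. By \eqref{count2} and \eqref{count3},
$$\sum_{n\in T_k}\|e_n-z_n\|^2\lesssim Nq/D.$$

\emph{Step 4: the SVD.} Write $E_k=\phi_ib^\star+G$ with $b=(x_n(i))_{n\in T_k}$. The columns of $G$ are $(z_n-x_n(i)\phi_i)+(e_n-z_n)$. By \eqref{counting} and \eqref{count2}, the matrix formed by the first summands has squared norm $\lesssim Nq/D$. By Step 3 so does the matrix formed by the second. With \eqref{count1} we get $\|G\|\lesssim D^{-1/2}\|b\|$, and Lemma~\ref{lem:svd} completes the proof.
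\end{proof}

\subsection{Pruning}

From here on we need only the following properties of the training set. Let $m_4=\E_c\sum_sc_s^4\geq1/S$. Except with probability $O(1/K)$, for all $j\neq k$,
\begin{gather}
\#\{n:j\in I_n\}\lesssim\frac NK,\qquad\#\{n:j,k\in I_n\}\lesssim\frac N{K^2},\qquad\Big|\sum_nx_n(j)x_n(k)\Big|\lesssim\frac N{K^{5/2}},\label{data1}\\
\Big|\sum_nx_n(j)^2-\frac NK\Big|+\Big|\sum_nx_n(j)^4-\frac{m_4N}K\Big|\lesssim\frac N{K^{3/2}}.\label{data2}
\end{gather}
The first two bounds follow from \eqref{chernoff}. The others follow from Hoeffding's inequality and $N\geq K^3$, where for the third we condition on the supports and the magnitudes.

\begin{lemma}\label{lem:prune}
If \eqref{data1}, \eqref{data2} and the conclusion of Theorem~\ref{th:first} hold, then pruning returns a dictionary $\Psi$ with $K$ atoms and $d(\Psi,\Phi)\lesssim D^{-1/2}$.
\end{lemma}

\begin{proof}
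For a unit vector $u$ let $w=\Phi^\star u$, so that $\|w\|^2\leq B$ and $\|w\|_1\leq\sqrt{KB}$. Expanding the fourth powers gives
$$\Big|\ip u{y_n}^4-\sum_{j\in I_n}x_n(j)^4w_j^4\Big|\lesssim\sum_{j\neq j'\in I_n}w_j^2|w_{j'}|+\rho\ip u{z_n}^2+\rho^4.$$
By \eqref{data1} and \eqref{counting}, the right-hand sides sum over $n$ to $\lesssim NK^{-3/2}$. With \eqref{data2} it follows that the normalised score $R(u)=\frac K{m_4N}\sum_n\ip u{y_n}^4$ satisfies
$$\big|R(u)-\|w\|_4^4\big|\lesssim K^{-1/2}.$$

Let $\tau=W^{-C/2}$. At most $B/\tau$ entries have $w_j^2\geq\tau$, and by Gershgorin's theorem their squares sum to at most $1+\mu B/\tau\leq1+B\tau$. The other entries contribute at most $B\tau$ to $\|w\|_4^4$. So $\|w\|_4^4\leq\|w\|_\infty^2+2B\tau$, and for large $C$ we obtain
$$\|w\|_\infty^4-1/D\leq R(u)\leq\|w\|_\infty^2+1/D.$$

Let $R_0$ be the lowest score among the $K$ atoms provided by Theorem~\ref{th:first}. The left inequality gives $1-R_0\lesssim1/D$. By the right inequality every atom with score at least $R_0$ is within distance $\lesssim D^{-1/2}$ of some $\pm\phi_i$. Two such atoms have absolute inner product above $1/2$ exactly when they belong to the same $i$. Pruning inspects these atoms first, so it keeps one for each $i$ and then stops.
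\end{proof}

\subsection{The remaining iterations}

\begin{theorem}\label{th:local}
Suppose that \eqref{data1} and \eqref{data2} hold and that $W^{C_1}\rho\leq\eps\leq W^{-C_1}$. For every $\Psi$ with $K$ atoms and $d(\Psi,\Phi)\leq\eps$, OMP recovers all supports $I_n$, and one iteration of K-SVD returns a dictionary within distance $\eps/2$ of $\Phi$.
\end{theorem}

\begin{proof}
Order and sign the atoms so that $\|\psi_j-\phi_j\|\leq\eps$. The coherence of $\Psi$ is at most $\mu'=\mu+2\eps$, and $S\mu'\leq1/2$.

Support recovery follows from the usual coherence argument, compare \cite{tr04}. We have $y_n=\Psi x_n+w$ with $\|w\|\leq2\sqrt S\eps$. Suppose that OMP has selected $J\subsetneq I_n$, and let $P$ be the projection onto the span of these atoms. For $j,l\notin J$ we have $|\ip{\psi_l}{P\psi_j}|\leq2S\mu'^2\leq\mu'$, and therefore
$$|\ip{\psi_l}{y_n-Py_n}-x_n(l)|\leq2\sqrt S\mu'+\|w\|<\gamma/2.$$
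So the next index again lies in $I_n$, and by induction $J_n=I_n$. The least squares coefficients are within $\sqrt2\|w\|\leq\zeta:=6\sqrt S\eps$ of the true ones.

We now show by induction that throughout the sweep all atoms stay within $\eps$, and all coefficients within $\zeta$, of the true ones. When $k$ is reached, write $E_k=\phi_kb^\star+G$ with $b=(x_n(k))_{n\in T_k}$. By \eqref{data2} we have $\|b\|^2\geq N/(2K)$. The columns of $G$ are
\begin{align}\label{columns}
\sum_{j\in I_n\setminus\{k\}}\big(x_n(j)-\tilde x_n(j)\big)\phi_j+\sum_{j\in I_n\setminus\{k\}}\tilde x_n(j)(\phi_j-\psi_j)+r_n.
\end{align}
Each has norm $\lesssim\eps$, so $\|G\|\lesssim\eps\|b\|$. The vector $Gb$ is much smaller than this suggests. We bound the contributions of the three terms in \eqref{columns} using \eqref{data1}.
\begin{itemize}
\item The first contributes $\Phi w'$, where $\|w'\|_\infty\lesssim\zeta N/K^2$. Its norm is $\lesssim\eps NK^{-3/2}$.
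\item The second has norm at most $\eps\sum_{j\neq k}|\sum_nx_n(k)\tilde x_n(j)|\lesssim\eps(NK^{-3/2}+\zeta N/K)$.
\item The third has norm $\lesssim\rho N/K$.
\end{itemize}
By Lemma~\ref{lem:svd}, with the appropriate sign,
$$\|v_k-\phi_k\|\lesssim\eps K^{-1/2}+\eps^2+\rho.$$
For sufficiently large $C_1$ and $C$ this gives $\|v_k-\phi_k\|\leq\eps/2$. The choice of sign does not affect the products $\tilde x_n(k)v_k$. Finally, by \eqref{columns} the new coefficients satisfy
$$|\ip{v_k}{e_n}-x_n(k)|\leq\eps+S\zeta(\mu+\eps)+(\sqrt S+S\zeta)\eps+\rho\leq3\sqrt S\eps+S\mu'\zeta\leq\zeta,$$
which closes the induction.
\end{proof}

\subsection{Global convergence}

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass} hold, let $N\geq KL^2$ and let $\rho\leq(d\log L)^{-1/2}$. Run one iteration of K-SVD from $L$ independent uniformly random atoms and prune to $K$ atoms. Let $\Psi^{(n)}$ be the result of $n$ further iterations on the same training signals. Then, except with probability $O(1/K)$,
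$$d(\Psi^{(n)},\Phi)\leq\max\{2^{-n},\,W^C\rho\}\qquad\text{for all }n\geq0.$$
In particular, for noiseless signals the iterates converge to $\Phi$.
\end{theorem}

\begin{proof}
Put $\eps_n=\max\{2^{-n}W^{-C_1},W^{C_1}\rho\}$. Since $\rho\lesssim K^{-1/2}$, each $\eps_n$ lies in the range covered by Theorem~\ref{th:local}. For sufficiently large $C_2$, Theorem~\ref{th:first} and Lemma~\ref{lem:prune} give $d(\Psi^{(0)},\Phi)\leq\eps_0$. Theorem~\ref{th:local} holds for all dictionaries simultaneously, and $\eps_n/2\leq\eps_{n+1}$. So $d(\Psi^{(n)},\Phi)\leq\eps_n$ by induction.
\end{proof}

\begin{remark}
To make the conditions concrete, think of a dictionary with $\mu\leq d^{-1/2}\operatorname{polylog}K$.

\noindent(a) Suppose that $c_1\leq Rc_S$ for a constant $R$, that $S\geq4R^2$ and that $B\leq\operatorname{polylog}K$. We can take $\alpha=S^{-1/2}$, $\beta=RS^{-1/2}$ and $p=1$, so it suffices to start from
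$$L=K^{1+2R/\sqrt S}\exp\big(O(\sqrt S\log(S\log K))\big)$$
atoms. This is $K^{1+o(1)}$ for $1\ll S\ll(\log K/\log\log K)^2$, and it is polynomial in $K$ for $S=O((\log K/\log\log K)^2)$. The theorem still applies when $S$ is a small power of $K$, but $L$ is then superpolynomial.

\noindent(b) Decay removes this restriction. Suppose that $c_s$ is proportional to $1/(s+s_0)$, with a constant $s_0$ for which $c_1\leq1/2$. Then $\alpha=\beta=c_1$ is bounded below independently of $S$. For every sufficiently small $\eta>0$, the choice $L=\lceil K^{1+2\beta+\eta}\rceil$ then works for all $S$ and $B$ up to a small power of $K$, once $K$ is large. In particular $\Phi$ may be polynomially overcomplete. Since $p$ enters only through $W$, it is enough that a polynomially small fraction of the signals has a prominent coefficient.

\noindent(c) The perturbations $r_n$ may include the small tail of an approximately sparse coefficient sequence.
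\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that K-SVD, started from sufficiently many random atoms and pruned once, recovers an incoherent overcomplete dictionary. To our knowledge this is the first global recovery guarantee from a data-independent start for any of the classical alternating algorithms in the overcomplete case.

\subsection{Comparison with existing results}

Compared to \cite{sc14}, the result is global and concerns the algorithm. It needs neither a tight frame nor a solver for the best $S$-term approximation. Compared to \cite{aajn16,sc18,rs23}, it needs no informative initialisation. Compared to \cite{iar26}, it treats the full K-SVD iteration, overcomplete dictionaries, general magnitudes, growing sparsity and random training sets. On the other hand, the local theorems of \cite{sc18,rs23} and the specially designed algorithms of \cite{agm14,agmm15,bks15,mss16,nw23} tolerate much larger $S$, and several of them need fewer samples. We do not improve on them in these respects.

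Several ideas in the proof have precedents. The observation that the signals most correlated with a random direction favour one generating atom is the starting point of \cite{iar26}, where the bias is amplified by repeated averaging. Reading an atom off a reweighted covariance matrix goes back to \cite{agmm15}. Waiting for a Gaussian vector with one unusually large inner product is a standard device in tensor decomposition, see \cite{mss16}. A related use of many random units appears in the analysis of a bias-adapted sparse autoencoder in \cite{chen25}. The scheme of starting with too many components and pruning after one round is due to Dasgupta and Schulman \cite{ds07} for Gaussian mixtures. Fourth moments are a familiar test for atoms \cite{bks15,zhai20}, and the recursion in Step 3 of Theorem~\ref{th:first} is of the kind used in union bounds for successive projections \cite{gao15}. The new part is the proof that the competing and interacting updates of K-SVD isolate all $K$ atoms in a single sweep.

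\subsection{Future work}

The constant $C$ given by our proof is very large, so the theorem describes an asymptotic regime and does not predict practical values of $L$ or $N$. The exponents are unlikely to be sharp either. The factor $K^{2\beta}$ in $L$ and the second factor $L$ in $N$ are the price of treating the earlier updates as arbitrary.

The condition $c_1\leq1/2$ excludes $S\leq3$, and with it the experiments in \cite{sc14}. Among other things it prevents a single atom from capturing all signals dominated by $\phi_i$. Such an atom should help rather than harm, but showing this requires control over the late part of the sweep.

Two larger questions remain open. One is whether the usual replacement of unused or coherent atoms can take the place of overparametrisation and pruning. The other is whether, for coefficients of equal size, polynomially many atoms suffice up to $S\approx\sqrt d$. The one-step mechanism used here is too weak in that regime, and the natural next case to study is initialisation with training signals.

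\appendix
\section{Technical details}

\begin{lemma}\label{lem:tail}
(i) Let $v\in[1/2,1]$, $u\in[0,t]$ and $|u'-u|\leq3\Delta$. If $Z$ is Gaussian with $|\E Z|\leq1/t$ and $|\operatorname{Var}Z-v|\leq t^{-2}$, then
$$\P(|Z|\geq u')\lesssim e^{-u^2/(2v)}\lesssim\P(Z\geq u').$$
(ii) Let $Z_1,Z_2$ be centred and jointly Gaussian, with variances at most $1+t^{-2}$ and covariance at most $\beta+t^{-2}$ in absolute value. Then
$$\P(|Z_1|\geq a,\ |Z_2|\geq t-2\Delta)\lesssim e^{-a^2/2}\,\Omega(\beta,a).$$
\end{lemma}

\begin{proof}
(i) For every real $w$, the standard Gaussian tail at $w$ is at most $e^{-w_+^2/2}$ and at least a constant multiple of $e^{-w_+^2/2}/(1+w_+)$. The permitted changes of threshold, mean and variance alter the exponent by $O(t\Delta+1)=O(\log W)$.

(ii) The numbers $\lambda_1=(a-\beta t)/(1-\beta^2)$ and $\lambda_2=(t-\beta a)/(1-\beta^2)$ lie in $[0,t]$ and satisfy
$$\lambda_1^2+\lambda_2^2+2\beta\lambda_1\lambda_2=\lambda_1a+\lambda_2t=a^2+\frac{(t-\beta a)^2}{1-\beta^2}.$$
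Apply Markov's inequality to $\exp(\pm\lambda_1Z_1\pm\lambda_2Z_2)$ for each choice of signs. This bounds the probability by $4e^{2+2t\Delta}e^{-a^2/2}\Omega(\beta,a)$, and $e^{2t\Delta}=W^{20}$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $0\leq c,c'\leq\beta$.
\begin{enumerate}
\item[(i)] For $t/2\leq b\leq t$, the function $\Omega(\cdot,b)$ is non-decreasing on $[0,1/2]$, and $\Omega(0,b)=1/L$. In particular $q\geq1/(KL)$.
\item[(ii)] $\E_c\,\Omega(c_1,a_0)\lesssim Kq/D$.
\item[(iii)] $\Omega(\beta,a)\leq e^{-a^2/2}$.
\item[(iv)] If $0\leq c_r,c_s\leq c$, then $\exp\big(-\frac{(t-(c_r+c_s)a)^2}{2(1-c_r^2-c_s^2)}\big)\leq K^{9/10}\,\Omega(c,a)$.
\item[(v)] With $\theta(c)=(t-ca)/(1-c^2)$, we have $\exp\big(c\,\theta(c)\,c'\theta(c')\big)\leq K^{9/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative of $(t-cb)^2/(1-c^2)$ in $c$ has the sign of $(t-cb)(ct-b)\leq0$.

(ii) Let $\bar c=\max\{c_1,\alpha\}$. Then
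$$(t-\bar ca_0)^2-(t-\bar ca)^2\geq2\bar c\,\delta\,(t-\bar ca)\geq\alpha\delta t=2\log D.$$
Together with (i) this gives $\Omega(c_1,a_0)\leq\Omega(\bar c,a_0)\leq\Omega(\bar c,a)/D$. Again by (i), $p\,\Omega(\alpha,a)\leq Kq$, so $\E_c\,\Omega(\bar c,a)\leq(1+1/p)Kq$.

(iii) Since $(\beta+\sqrt{1-\beta^2})^2\leq1+2\beta$, we have $t-\beta a\geq a\sqrt{1-\beta^2}$.

(iv) With $u=c_r+c_s\leq2c$ we have $1-c_r^2-c_s^2\leq1-u^2/2$, and $(t-ua)^2/(1-u^2/2)$ is non-increasing on $[0,1]$. So the left-hand side is at most $L^\chi\,\Omega(c,a)$, where
$$\chi=\frac{(1-w)^2}{1-c^2}-\frac{(1-2w)^2}{1-2c^2},\qquad w=\frac{ca}t\in[0.7c,c].$$
By Cauchy--Schwarz,
$$\big((1-2w)+1\big)^2\leq\Big(\frac{(1-2w)^2}{1-2c^2}+\frac1{3-2c^2}\Big)(4-4c^2),$$
which gives $\chi\leq1/(3-2c^2)\leq2/5$. Also $\chi\leq(2w-3w^2)/(1-c^2)\leq2c\leq2\beta$. The claim now follows from \eqref{params}.

(v) Since $a\geq ct$ we have $\theta(c)\leq t$, so $c\,\theta(c)\leq\beta t$. Also $c\,\theta(c)\leq t\,c(1-0.7c)/(1-c^2)\leq0.44\,t$, because this bound increases on $[0,1/2]$. The left-hand side is therefore at most $L^{\min\{2\beta^2,\,2/5\}}$, and we use \eqref{params} again.
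\end{proof}

\begin{lemma}\label{lem:svd}
Let $E=\phi b^\star+G$ with $\|\phi\|=1$, $b\neq0$ and $\|G\|\leq\|b\|/2$. Every leading left singular vector $v$ of $E$ satisfies
$$\min_\pm\|v\pm\phi\|\leq6\,\frac{\|Gb\|+\|G\|^2}{\|b\|^2}.$$
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $\phi^\perp$. Then
$$\|E\|^2Qv=QEE^\star v=QG\big(\ip\phi vb+G^\star v\big).$$
It remains to use $\|E\|\geq\|b\|/2$ and $\min_\pm\|v\pm\phi\|\leq\sqrt2\|Qv\|$.
\end{proof}

\end{document}
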